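\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[vlined,ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Ot}{\tilde O}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Subquadratic AFPTAS for the Bin Packing Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asymptotic fully polynomial time approximation scheme (AFPTAS) for Bin Packing packs $n$ items into $(1+\eps)\OPT+f(\frac1\eps)$ bins. The known schemes solve the configuration LP by many calls to a knapsack algorithm. The scheme of Jansen and Kraft needs time $O(n\log\frac1\eps+\frac1{\eps^5}\log^4\frac1\eps)$ for the additive term $O(\log^2\frac1\eps)$, and each of its knapsack calls already takes quadratic time in $\frac1\eps$.
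We present a randomized AFPTAS with the additive term $O(\log\frac1\eps)$ and the running time $O(n\log\frac1\eps+\eps^{-1.997}\log^{O(1)}C)$, where $C$ is the integer bin capacity. In particular, the best known guarantee for Bin Packing, $\OPT+O(\log\OPT)$, can be attained in truly subquadratic time. The algorithm is a reduction to $(\min,+)$-convolution: a convolution exponent $\alpha\in[\frac32,2]$ yields every exponent above $1+\frac1{3-\alpha}$. Even the naive convolution algorithm therefore gives an exponent arbitrarily close to $2$. The same exponents hold for Strip Packing.
\end{abstract}

\section{Introduction}
In the Bin Packing Problem, an instance $I$ has a capacity $C\in\mathbb N$ and $n$ items with sizes $s_1,\dots,s_n\in[C]:=\{1,\dots,C\}$. The items have to be partitioned into the smallest possible number $\OPT(I)$ of bins, each of total size at most $C$. A \emph{configuration} is a multiset of item sizes with sum at most $C$. The configuration LP of Gilmore and Gomory \cite{GG} asks for non-negative weights on the configurations, of minimum sum $\LP(I)$, that cover every size as often as it occurs in $I$. This paper is about the time needed to find a packing with almost $\LP(I)$ bins.

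\subsection{Known Results}
Fernandez de la Vega and Lueker \cite{FL} gave an asymptotic approximation scheme whose running time is exponential in $\frac1\eps$. Karmarkar and Karp \cite{KK} obtained the first AFPTAS and a polynomial algorithm with $\OPT+O(\log^2\OPT)$ bins. Hoberg and Rothvoss \cite{HR} improved the guarantee to $\OPT+O(\log\OPT)$ with a randomized polynomial algorithm. It was recently shown that every constant additive error is NP-hard \cite{OAI}, and so is an error of $o(\log^*\OPT)$ \cite{DA}.

The running time has improved slowly. Plotkin, Shmoys and Tardos \cite{PST} reached $O(n\log\frac1\eps+\frac1{\eps^6}\log^6\frac1\eps)$. The columns of the LP can be generated by solving the Unbounded Knapsack Problem (UKP). With this application in mind, Jansen and Kraft \cite{JK} designed an FPTAS for UKP with running time $O(n+\frac1{\eps^2}\log^3\frac1\eps)$. It gives AFPTAS for Bin Packing and Strip Packing whose dependence on $\eps$ is $O(\frac1{\eps^5}\log^4\frac1\eps)$, with additive terms $O(\log^2\frac1\eps)$ and $O(\frac1\eps\log\frac1\eps)$, respectively. We are not aware of a better published bound. One could use a modern cutting plane method \cite{LSW} as the LP solver, but it would still make about $\frac1\eps$ knapsack calls and about $\frac1{\eps^3}$ further operations.

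The knapsack calls themselves are now well understood. The \emph{$(\min,+)$-convolution} of two arrays $A,A'$ has the entries $\min_{i+j=k}(A[i]+A'[j])$. A near-quadratic FPTAS is also known for 0-1 Knapsack \cite{CLMZ1,Mao}, and a truly subquadratic one implies a truly subquadratic convolution algorithm \cite{CMWW}. Alman and Vassilevska Williams \cite{AVW} recently found such a convolution algorithm, and Chen, Lian, Mao and Zhang \cite{CLMZ2} transferred improvements of this kind to knapsack approximation. These results make a call cheaper, but do not reduce the number of calls.

\subsection{Our Result}
We show that solving the LP and rounding it together cost little more than one knapsack call. Fix $\alpha\in[\frac32,2]$ such that the $(\min,+)$-convolution of arrays of length $K$ with integer entries in $[-U,U]$ can be computed in time $K^\alpha\log^{O(1)}(KU)$, possibly with bounded error. Let
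\[
\beta:=1+\frac1{3-\alpha}\in\Big[\frac53,2\Big].
\]

\begin{theorem}\label{thm:main}
For every constant $\gamma>\beta$, there is a randomized algorithm that finds for $\eps\in(0,\frac12]$ a packing of $I$ in time
\[
O\Big(n\log\frac1\eps+\frac1{\eps^{\gamma}}\log^{O(1)}C\Big).
\]
With probability at least $\frac23$, the packing has at most $(1+\eps)\LP(I)+O(\log\frac1\eps)$ bins. The hidden constants depend on $\gamma$.
\end{theorem}

The naive value $\alpha=2$ allows every $\gamma>2$. Next, the $(\min,+)$-product of two real $N\times N$ matrices can be computed in time $O(N^{2.993})$ \cite[Theorem~1.1]{EZ}, which improves the bound $O(N^{2.998})$ of \cite{AVW}. A convolution of length $K$ reduces to $O(\sqrt K)$ such products with $N=O(\sqrt K)$ \cite{BCD}. Hence we may take $\alpha=1.9965$, and Theorem~\ref{thm:main} holds unconditionally with $\gamma=1.997$.

Every better convolution algorithm can be substituted. For instance, the exponent $1.834$ for integer inputs recorded in \cite[Lemma~3.9]{Zhou} gives $\gamma=1.858$.\footnote{If a convolution bound is only available for entries polynomial in the length, Theorem~\ref{thm:main} still follows for $C\le\eps^{-O(1)}$. Convolutions of length below $\eps^{-\zeta}$ are then computed naively, which costs a factor of at most $\eps^{-\zeta}$ for an arbitrarily small constant $\zeta>0$.}

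\begin{corollary}\label{cor:add}
For every $\gamma>\beta$, a packing into $\LP(I)+O(\log(\OPT(I)+1))$ bins can be found with probability at least $\frac23$ in time $O(n\log n+\OPT(I)^\gamma\log^{O(1)}C)$. In particular, time $O(n^{1.997}\log^{O(1)}C)$ suffices.
\end{corollary}

In Strip Packing, rectangles with widths in $[C]$ and heights in $(0,1]$ are placed without overlap or rotation in a strip of width $C$, and the height used is minimized.

\begin{corollary}\label{cor:strip}
For every $\gamma>\beta$, a strip packing of height $(1+\eps)\OPT+O(\frac1\eps\log\frac1\eps)$ can be found with probability at least $\frac23$ in time $O(n\log n+\eps^{-\gamma}\log^{O(1)}C)$.
\end{corollary}

\subsection{Techniques}
Jansen and Kraft \cite{JK} glue pairs of items inside each knapsack call. We make the gluing operations the variables of the LP, which gives a form of Dyckhoff's one-cut model \cite{Dy}. A variable is a \emph{cut} $(a,b,c)$ with $a+b\le c$, and there is one constraint for every size $t\in[C]$. This LP is exponentially large. However, after scaling, every column is a step function of $t$ with constant total variation. We use this property in three ways.

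First, about $\frac1\eps$ columns suffice, and they can be found in large batches. At accuracy $\frac1\ell$, there are only $2^{\Ot(\ell)}$ different dual vectors. A dual vector that satisfies a random batch of about $\ell$ cuts therefore nearly satisfies most cuts. A few reweighting steps, in the spirit of Clarkson \cite{Cl}, turn ``most'' into ``all'', provided that no violation is very large. This proviso is the same statement at a coarser accuracy, so we use a hierarchy of batches. Small batches are replaced often and large ones rarely. Drawing a batch reduces to $(\min,+)$-convolution.

Second, a function of small variation has an accurate unbiased estimate with few steps. This lets us run a single primal-dual process on all the changing batches with about $\eps^{-4/3}$ steps of cost about $\eps^{-1/3}$ each. The update rule adapts the stochastic primal-dual methods of \cite{ZX,CERS}. The use of sampling in exponential weights goes back to Grigoriadis and Khachiyan \cite{GK}.

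Third, rounding the cuts is essentially a discrepancy problem for three permutations. Eisenbrand, P\'alv\"olgyi and Rothvoss \cite{EPR} found this connection for three items per bin, and Doron-Arad \cite{DA} reduced the general additive gap to that case. We follow the blocking argument of Bohus \cite{Bo} and implement it in time about $\eps^{-3/2}$ by a short random walk, an idea from constructive discrepancy theory \cite{Ba,LM}.

\section{Preliminaries}
Let $S(I):=\frac1C\sum_i s_i$, and let $d(t)$ be the number of items of size at least $t$. Next Fit shows that
\[
S(I)\le\LP(I)\le\OPT(I)\le2S(I)+1 .
\]
We assume $C\ge2$ and $S(I)\ge1$, since the problem is trivial otherwise. Let $L:=\lceil\log_2(C/\eps)\rceil\ge2$. The notation $\Ot$ hides powers of $L$. ``With high probability'' means a failure probability of at most $(\eps/C)^{k}$, where the constant $k$ can be chosen freely.

As in \cite{JK}, running times count arithmetic operations, including rounding and logarithms. Exponentials and uniform random numbers also have unit cost. We never use this model to store several numbers in one.

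Vectors are indexed by $[C]$, and $[\,\cdot\,]$ around a condition denotes its indicator. The \emph{jumps} of a vector $f$ are the numbers $f(t)-f(t+1)$, where $f(C+1):=0$. The \emph{variation} $V(f)$ is the sum of their absolute values. The following estimator is known as systematic sampling.

\begin{lemma}\label{lem:sys}
Let $r\in\mathbb N$.
\begin{enumerate}
\item[(a)] For $w\ge0$ with $\|w\|_1\le1$, there is a random $\tilde w\ge0$ with at most $r$ non-zero entries such that $\E\tilde w=w$, $\|\tilde w\|_1\le1$, and $|\ip f{\tilde w-w}|\le V(f)/r$ for all $f$.
\item[(b)] For every $v$, there is a random $\tilde v$ with at most $rV(v)+2$ non-zero jumps such that $\E\tilde v=v$ and $\|\tilde v-v\|_\infty\le2/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w\ge0$ be arbitrary and choose $\theta\in(0,1]$ uniformly. For each integer $i\ge0$ with $(\theta+i)/r\le\|w\|_1$, put the weight $1/r$ on the first index at which the prefix sum of $w$ reaches $(\theta+i)/r$. On every interval of indices, the weight placed has the right expectation and is wrong by at most $1/r$. Summation by parts gives (a). For (b), apply the construction to the positive and to the negative jumps of $v$.
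\end{proof}

\section{Reducing the Sizes}
We begin with a standard grouping step \cite{FL,KK}.

\begin{lemma}\label{lem:group}
In time $O(n\log\frac1\eps)$, we can construct a sorted instance $J$ with at most $n$ items and $O(\frac1\eps\log\frac1\eps)$ different sizes, all larger than $\eps C$, such that $\LP(J)\le(1+\eps)\LP(I)$. A packing of $J$ into $A$ bins yields in time $O(n)$ a packing of $I$ into at most $\max\{A+\eps S(I),(1+2\eps)S(I)\}+1$ bins.
\end{lemma}
\begin{proof}
There are $n'\le S(I)/\eps$ items larger than $\eps C$. Rank them by non-increasing size. Let $k_1:=\min\{n',\lceil\eps S(I)\rceil\}$ and $k_{i+1}:=\min\{n',k_i+\lceil\eps k_i\rceil\}$. The first $k_1$ items get their own bins. Group $i$ consists of the ranks $k_i+1,\dots,k_{i+1}$. There are $O(\frac1\eps\log\frac1\eps)$ groups, and recursive linear-time selection finds them in the stated time. We obtain $J$ by rounding every size up to the largest one in its group.

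Let $i$ be the last group whose rounded size is at least $t$. Then $d(t)\ge k_i+1$, and $J$ has at most $k_{i+1}\le(1+\eps)d(t)$ items of size at least $t$. An LP solution for $I$, scaled by $1+\eps$, thus has enough slots of size at least $t$ for every $t$. The items of $J$ can be assigned fractionally to these slots, so $\LP(J)\le(1+\eps)\LP(I)$.

The items of size at most $\eps C$ are added in one pass through the bins. If a new bin is needed, all bins but one are filled to at least $(1-\eps)C$.
\end{proof}

\section{A Solution Structure Based on Cuts}
In this section, we replace configurations by cuts. We then show that a sparse fractional solution can be quickly turned into a packing.

\begin{definition}
A \emph{cut} is a triple $e=(a,b,c)\in[C]^3$ with $a+b\le c$. Let
\[
\chi_e(t):=[t\le a]+[t\le b]-[t\le c]\in\{-1,0,1\}.
\]
A \emph{plan} $(z,x)$ consists of a number $z\ge0$ and a multiplicity $x_e\ge0$ for every cut. Its \emph{deficit} is
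\[
\dfc(t):=d(t)-z-\sum_ex_e\chi_e(t).
\]
The plan has \emph{error} $\eps$ if $\dfc(t)\le\eps zC/t$ for all $t\in[C]$.
\end{definition}

Thus, $z$ bins provide $z$ slots of size $C$, and a cut exchanges a slot of size $c$ for two slots of sizes $a$ and $b$. A plan is stored as the list of the cuts with $x_e>0$.

\begin{lemma}\label{lem:pack}
Consider a sorted instance with $m$ different sizes and an integral plan with $M$ cuts. If $\Gamma\ge0$ and $\dfc(t)\le\Gamma+\eps zC/t$ for all $t$, then a packing into at most $z+2\Gamma+2\eps z(1+\ln C)+1$ bins can be found in time $O(n+(M+m)\log(M+m))$.
\end{lemma}
\begin{proof}
A \emph{bundle} is a non-empty set of items together with a nominal size that is at least their total size. We keep a stack of bundles and go through the relevant sizes $t$ in increasing order.

First, every item of size $t$ is pushed as a bundle. Second, we complete every cut $e=(a,b,c)$ with $c=t$. Since $a,b<c$, it has already received two lists of at most $x_e$ bundles, of nominal sizes at most $a$ and at most $b$. We glue bundles from the two lists in pairs as long as possible. The glued and the remaining bundles, at most $x_e$ in total, are pushed with nominal size $c$. Third, the slots of size $t$ are served: every cut with $a=t$ pops up to $x_e$ bundles for its first list, and likewise for $b=t$ and the second list. For $t=C$, up to $z$ bundles are popped and become bins.

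Fix $t$, and consider the lowest bundle of nominal size at least $t$ that is left on the stack, if there is one. Let $t'\ge t$ be its nominal size. As it was never popped, all $z+\sum_ex_e([t'\le a]+[t'\le b])$ slots of size at least $t'$ were filled with bundles above it. These have nominal size at least $t'$, and at most $d(t')+\sum_ex_e[t'\le c]$ such bundles were ever pushed. Hence at most $\dfc(t')\le\Gamma+\eps zC/t$ bundles of nominal size at least $t$ are left. Summing over $t$ bounds their total nominal size by $\Gamma C+\eps zC(1+\ln C)$. We pack them with Next Fit.

The stack and the lists are balanced trees with split and join, and nominal sizes need not be stored. Moving a list takes time $O(\log n)$. Gluing $k$ pairs takes time $O(k+\log n)$ and reduces the number of bundles by $k$. The time bound follows since $k\log n=O(n+k\log k)$ for all $k\ge1$.
\end{proof}

\begin{theorem}\label{thm:round}
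Given multiplicities $x\ge0$ on $M$ cuts, we can find in expected time $M^{3/2}\log^{O(1)}(M+2)$ integers $x'\ge0$ on the same cuts such that $|\sum_e(x'_e-x_e)\chi_e(t)|=O(\log(M+2))$ for all $t$.
\end{theorem}
\begin{proof}
It suffices to halve the number $k$ of fractional coordinates while changing each sum by $O(1)$. We ignore the integer parts, so $x\in(0,1)^k$. If $k$ is below a large constant, we round arbitrarily.

List the $3k$ numbers $a,b,c$ of the cuts in non-increasing order, with the signs $+,+,-$. For a vector $\xi$ on the cuts, $\sum_e\xi_e\chi_e(t)$ is the signed sum of the values $\xi_e$ over a prefix of this list. Split the list into at most $k/8$ blocks of length at most $48$, and build a balanced binary tree on the blocks. Let $D$ be the matrix that maps $\xi$ to the signed sums at the nodes of the tree. It has rank at most $k/8$ and $O(k\log k)$ non-zero entries. Its absolute row and column sums give $\|D\|_2^2=O(k\log k)$. For $\xi\in[-1,1]^k$,
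\begin{equation}\label{eq:prefix}
\Big|\sum_e\xi_e\chi_e(t)\Big|\le48+O(\log k)\,\|D\xi\|_\infty .
\end{equation}

Call $e$ \emph{alive} if $x_e(1-x_e)\ge1/k$. While at least $k/2$ coordinates are alive, we make the following move. Let $F$ consist of the alive columns of $D$, where column $e$ is multiplied by $x_e(1-x_e)$. We first find a vector $\varphi$ on the alive coordinates with
\begin{equation}\label{eq:phi}
\|\varphi\|_\infty\le\frac12,\qquad\|F\varphi\|_\infty\le\frac1{\ln^3k},\qquad\|\varphi\|_2^2\ge\frac k{600\ln k}.
\end{equation}
Let $P:=(\mathrm{Id}+(\ln k)^6F^TF)^{-1}$, and let $\sigma$ be a vector of random signs. The singular value decomposition gives $\|P\|_2\le1$ and $\|FP\|_2\le\ln^{-3}k$. By Hoeffding's inequality, we have $\|P\sigma\|_\infty\le3\sqrt{\ln k}$ and $\|FP\sigma\|_\infty\le3\sqrt{\ln k}/\ln^3k$ with probability $1-o(1)$.

Moreover, $P$ is symmetric and is the identity on $\ker F$, which has dimension at least $3k/8$. The squared norm of the projection of $\sigma$ onto $\ker F$ is at most $k$ and has mean at least $3k/8$. Thus $\|P\sigma\|_2^2\ge k/8$ with probability at least $\frac14$. We compute $P\sigma$ up to the error $k^{-2}$ by conjugate gradients. The condition number is $k\log^{O(1)}k$, so this takes time $k^{3/2}\log^{O(1)}k$. After division by $8\sqrt{\ln k}$, the result satisfies \eqref{eq:phi} with constant probability. We repeat until it does.

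Choose the sign of $\varphi$ such that $\sum_e(1-2x_e)\varphi_e\le0$, and add $x_e(1-x_e)\varphi_e$ to each alive $x_e$. This multiplies $x_e$ by $1+(1-x_e)\varphi_e$ and $1-x_e$ by $1-x_e\varphi_e$. As $\ln(1+y)\le y-y^2/4$ for $|y|\le\frac12$, the sum $\sum_e\ln(x_e(1-x_e))$ decreases by at least $\|\varphi\|_2^2/8$. A term only changes while its coordinate is alive, so it decreases by at most $\ln(4k)$ overall. Hence there are $O(\log^2k)$ moves, and their sum $\xi$ satisfies $\|D\xi\|_\infty=O(1/\log k)$. By \eqref{eq:prefix}, the error is $O(1)$.

Now more than half of the coordinates are within $2/k$ of an integer. Rounding them adds an error of at most $2$.
\end{proof}

It remains to find a plan with few cuts, for which we scale the constraints. Let $\rho(t)$ be the largest power of two that is at most $t$. We call $\rho(c)$ the \emph{scale} of the cut $(a,b,c)$. For a given $z\ge S(I)$, define
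\begin{equation}\label{eq:g}
g_e(t):=\frac{\rho(t)}{\rho(c)}\chi_e(t),\qquad g_0(t):=\frac{\rho(t)}{zC}\big(z-d(t)\big).
\end{equation}
The function $t\mapsto\rho(t)[t\le s]$ has variation at most $2\rho(s)$. Therefore
\[
\|g_e\|_\infty\le1,\qquad V(g_e)\le6,\qquad V(g_0)\le4,
\]
and $g_e$ has $O(L)$ non-zero jumps. A dual vector $Y\ge0$ assigns the non-decreasing profit $y(s):=\sum_{t\le s}\rho(t)Y(t)$ to the size $s$. We have
\begin{equation}\label{eq:profit}
\ip{g_e}Y=\frac{y(a)+y(b)-y(c)}{\rho(c)} .
\end{equation}
The \emph{violation} of $Y$ is $\viol(Y):=\max\{0,\max_e\ip{g_e}Y\}$, where $e$ ranges over all cuts.

\begin{lemma}\label{lem:dual}
If $z\ge\LP(I)$, then $\ip{g_0}Y\ge-L\viol(Y)$ for every $Y\ge0$.
\end{lemma}
\begin{proof}
By \eqref{eq:profit}, gluing two items of sizes $a$ and $b$ loses a profit of at most $(a+b)\viol(Y)$. A configuration has at most $C$ items, so $L$ rounds of pairwise gluing turn it into one item. Each round loses at most $C\viol(Y)$. The profit of the configuration is thus at most $y(C)+LC\viol(Y)$. Summing over an optimal LP solution gives $\sum_iy(s_i)\le z\,(y(C)+LC\viol(Y))$. The claim follows because $\ip{g_0}Y=(z\,y(C)-\sum_iy(s_i))/(zC)$.
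\end{proof}

\section{Finding Batches of Cuts by Convolution}
This section replaces the knapsack oracle. We draw many cuts at once, with probabilities exponential in their violation. The only use of fast convolution is in the next two lemmas.

\begin{lemma}\label{lem:wit}
Let $\log K=O(L)$, let $A,A'$ be arrays of integers of absolute value $O(C)$, and let
\[
W:=\{(i,j)\mid 0\le i,j<K,\ A[i]+A[j]\le A'[i+j]\}.
\]
After a preprocessing in time $\Ot(K^\beta)$, the following holds with high probability. We know whether $W$ is empty. If it is not, we can draw independent samples from $W$ in time $\Ot(K^{\beta-1})$ each, such that every element has probability at least $1/(8|W|)$.
\end{lemma}
\begin{proof}
Split the indices into blocks of length $K_0:=\lceil K^{\beta-1}\rceil$. A \emph{group} consists of the pairs in $W$ with $i$ and $j$ in two given blocks and with a given sum $i+j$. We estimate all group sizes by subsampling. For each pair of blocks and each $l=0,\dots,\lceil\log_2K_0\rceil$, keep every entry of the first block with probability $2^{-l}$, and replace the other entries by a large number. One convolution tells us which groups have a surviving pair. We repeat this $O(L)$ times.

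A group of size $N\ge1$ survives with probability $1-(1-2^{-l})^N$. This is at least $0.6$ for $2^l\le N$ and at most $\frac14$ for $2^l\ge4N$. With high probability, the largest $l$ for which the group survives most of the trials satisfies $N/2<2^l<4N$. Empty groups never survive. The time needed is $\Ot((K/K_0)^2K_0^\alpha)=\Ot(K^\beta)$.

To draw a sample, choose a group with probability proportional to its estimate $2^l$, list it in time $O(K_0)$, and return a uniform element.
\end{proof}

For $Z\ge0$ and $B\ge1$, let $p_{Z,B}$ be the distribution on all cuts that is proportional to $\exp(\ip{g_e}Z/B)$. We assume that a profit $y(s)$ of $Z$ can be evaluated in time $\Ot(1)$. The integers $\ell$ and $R$ below are at most $(C/\eps)^{O(1)}$.

\begin{lemma}\label{lem:gibbs}
There is a number $Q=O(L^2)$ with the following property. If $\|Z\|_1\le\ell$, then a preprocessing in time $\Ot(\ell^\beta)$ yields with high probability a distribution $\pi\ge p_{Z,B}/Q$ on the cuts. Independent samples from $\pi$ take time $\Ot(\ell^{\beta-1})$ each.
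\end{lemma}
\begin{proof}
We prepare a sampler for each of the at most $L$ scales $\kappa\ge2$ and choose one uniformly for every sample. It thus suffices to dominate $p_{Z,B}$, conditioned on the scale $\kappa$, up to a factor $O(L)$.

Let $\kappa':=\min\{2\kappa-1,C\}$ and $f(s):=\lfloor y(s)/(\kappa B)\rfloor$ for $s\in[\kappa']$. This function is non-decreasing with values in $\{0,\dots,\ell\}$, and binary search finds its steps in time $\Ot(\ell)$. Let $\omega(s):=\exp(f(s))\ge1$ and $\omega'(s):=\exp(\ell-f(s))\ge1$. By \eqref{eq:profit}, the conditional distribution is within a constant factor of the one proportional to $\omega(a)\omega(b)\omega'(c)$.

We represent these weights by volumes. Place consecutive left-open intervals of lengths $\omega(1),\dots,\omega(\kappa')$ on $(0,\infty)$, starting at $0$. Let $a(x)$ be the label of the interval that contains $x$, and $a(x):=C$ beyond the last one. Define $c(x)$ in the same way from $\omega'(\kappa'),\omega'(\kappa'-1),\dots,\omega'(\kappa)$, with $c(x):=0$ beyond the last interval. Both functions are constant on $(0,1]$ and can be evaluated in time $\Ot(1)$ from the steps of $f$. The set
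\[
\Omega:=\{(x_1,x_2,x_3)\in(0,\infty)^3\mid a(x_1)+a(x_2)\le c(x_3)\}
\]
is closed under decreasing a coordinate. It consists of one box of volume $\omega(a)\omega(b)\omega'(c)$ for every cut of scale $\kappa$.

Choose $K=O(\ell+L)$ with $2^K>C\exp(\ell)$. Let $T_0:=(0,2)$ and $T_i:=[2^i,2^{i+1})$ for $i\ge1$. For $0\le i,j,k<K$, call the cell $T_i\times T_j\times T_k$ \emph{good} if $(2^i,2^j,2^k)\in\Omega$. The union $U$ of the good cells satisfies $\Omega\subseteq U\subseteq2\Omega$, so $\vol U\le8\vol\Omega$. A cell in \emph{layer} $m=i+j+k$ has a volume between $2^m$ and $8\cdot2^m$. The highest layer $m^*$ with a good cell is found by convolving the array $(a(2^i))_i$ with itself, followed by binary searches. The good cells of layer $m$ form a set $W_m$ as in Lemma~\ref{lem:wit}: take $A[i]=a(2^i)$, and take $A'[k']=c(2^{m-k'})$ if $0\le m-k'<K$ and $A'[k']=0$ otherwise.

We choose uniformly among $O(L)$ options. For every layer $m>m^*-3\log_2K$ with $W_m\ne\emptyset$, one option draws a cell from $W_m$ by Lemma~\ref{lem:wit}. The last option draws one of the $K^3$ cells uniformly. We then draw a uniform point of the cell and return its cut, or the cut $(1,1,2)$ if the point is not in $\Omega$.

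A good cell in one of the high layers makes up at most a fraction $8/|W_m|$ of $U$. Any other good cell makes up at most a fraction $8/K^3$. On all of $\Omega$, our point therefore has a density of at least $1/O(L\vol U)\ge1/O(L\vol\Omega)$, as required.
\end{proof}

\begin{definition}
A list of cuts, called a \emph{batch}, is \emph{$(\ell,R)$-representative} for a distribution $p$ if the following holds for all $\Delta\ge0$ with $\|\Delta\|_1\le\ell$ and all $\theta\in\mathbb R$. If less than a fraction $\frac1{2QR}$ of the batch satisfies $\ip{g_e}\Delta>\theta$, then
\[
\Pr_{e\sim p}\big[\ip{g_e}\Delta>\theta+4\big]\le\frac1R .
\]
\end{definition}

This is a version with a margin of the nets of Haussler and Welzl \cite{HW}. Note that $\Delta$ may depend on the batch.

\begin{theorem}\label{thm:batch}
Let $\|Z\|_1\le R\ell$. In time $\Ot((R\ell)^\beta)$, we can draw a batch of $N=\Theta(QR\ell L^2)$ cuts that is $(\ell,R)$-representative for $p_{Z,B}$ with high probability. The number $N$ does not depend on $Z$ or $B$.
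\end{theorem}
\begin{proof}
Draw $N$ samples from the distribution $\pi$ of Lemma~\ref{lem:gibbs}. Let $y$ be the profit function of a vector $\Delta$ as in the definition. For a cut of scale $\kappa$, let
\[
\phi_\Delta(e):=\lfloor y(a)/\kappa\rfloor+\lfloor y(b)/\kappa\rfloor-\lfloor y(c)/\kappa\rfloor .
\]
Then $|\phi_\Delta(e)-\ip{g_e}\Delta|<2$, so
\[
\{e\mid\ip{g_e}\Delta>\theta+4\}\subseteq\{e\mid\phi_\Delta(e)>\theta+2\}\subseteq\{e\mid\ip{g_e}\Delta>\theta\}.
\]
For $s<2\kappa$, the function $\lfloor y(s)/\kappa\rfloor$ is non-decreasing with values in $\{0,\dots,\ell\}$. There are at most $(C+1)^\ell$ such functions for each scale. As $\Delta$ and $\theta$ vary, the middle set thus takes at most $(3\ell+2)(C+1)^{\ell L}=\exp(O(\ell L^2))$ values.

A set of $p_{Z,B}$-measure above $1/R$ has $\pi$-measure above $1/(QR)$. By the Chernoff bound, it receives fewer than $N/(2QR)$ samples with probability at most $\exp(-N/(8QR))$. A union bound over the middle sets finishes the proof.
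\end{proof}

\section{Finding an Approximate Plan by a Primal-Dual Method}
We now assume that the instance has $\Ot(1/\eps)$ different sizes and that $z\ge S(I)$ is given. Choose a constant $h\ge6$, divisible by $3$, such that
\begin{equation}\label{eq:h}
\frac{h\beta+3/2}{h-3}<\gamma ,
\end{equation}
and set
\[
R:=\lceil\eps^{-1/(h-3)}\rceil,\qquad r:=R^{h/3},\qquad\eta:=1/r,\qquad T:=r^4 .
\]
The method makes $T$ steps. For $j=0,\dots,h$, we divide them into consecutive \emph{rounds of level $j$}, each with $rR^j$ steps. The whole run is the only round of level $h$, and a round of level $j+1$ is the \emph{parent} of $R$ rounds of level $j$. For a sufficiently large constant $c_0$, let
\begin{equation}\label{eq:B}
B_j:=c_0R^3L^3(5L)^{h+j},\qquad B^*:=2B_h,\qquad\Lambda:=2LB^* .
\end{equation}
All these numbers are in $\Ot(R^3)$.

Every round of level $j<h$ has its own batch of $N_j=\Ot(R^{j+1})$ cuts, drawn by Theorem~\ref{thm:batch} with $\ell=R^j$. The members of this batch are \emph{active} during the round, so exactly $h$ batches are active in each step. We distinguish members even if they are equal as cuts. A member $e$ of level $j$ has the parameters
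\[
\mu_e:=\frac1{2hN_j},\qquad q_e:=\frac{\lceil\eta^2N_j\rceil}{N_j}\ge\eta^2,\qquad\lambda_e:=\frac\eta{q_e}.
\]
It also has a variable $u_e\ge0$, which starts at $0$ and keeps its last value after the round. Finally, for $X\in\mathbb R^{[C]}$ let
\[
\Phi(X):=\ln\Big(1+\sum_t\exp(-X(t))\Big),\qquad w(X):=-\nabla\Phi(X).
\]
We have $w(X)\ge0$, $\|w(X)\|_1\le1$ and $\Phi(X)\ge\max\{0,\max_t(-X(t))\}$. The second derivative of $\Phi$ in a direction $f$ is a variance and lies in $[0,\|f\|_\infty^2]$. Hence $\Phi$ is convex, and
\begin{gather}
\Phi(X+f)\le\Phi(X)-\ip f{w(X)}+\tfrac12\|f\|_\infty^2,\label{eq:smooth}\\
|\ip f{w(X+f)-w(X)}|\le\|f\|_\infty^2 .\label{eq:lip}
\end{gather}

Algorithm~\ref{alg:pd} shows the method. The vector $X$ accumulates the scaled surplus of the plan, and $w(X)$ is large where this surplus is small. The variable $u_e$ grows while the cut $e$ is violated by $w(X)$.

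\begin{algorithm}[ht]
$X:=0$ and $Y:=0$\;
\For{$s=1,\dots,T$}{
 \ForEach{round of a level $j<h$ that starts with step $s$}{
  Let $Z$ be the increase of $Y$ since the start of the parent round\;
  Draw the batch of the round for $p_{Z,B_j}$ with $\ell=R^j$\;}
 \textbf{(A)} $v:=g_0+\sum_{e\text{ active}}\mu_eu_eg_e$ and $X:=X+\eta\tilde v$\;
 \textbf{(B)} $w:=w(X)$ and $Y:=Y+\eta\tilde w$\;
 \textbf{(C)} For each $j<h$, select a uniform set of $\lceil\eta^2N_j\rceil$ active members of level $j$\;
 \ForEach{selected $e$, always with the vector $w$ from (B)}{
  $\delta_e:=\max\{\lambda_e\ip{g_e}w,\,-u_e\}$\;
  $u_e:=u_e+\delta_e$ and $X:=X+\lambda_e\mu_e\delta_eg_e$\;}
}
\caption{The primal-dual method. The vectors $\tilde v$ and $\tilde w$ are drawn by Lemma~\ref{lem:sys}.}
\label{alg:pd}
\end{algorithm}

A round of level $j$ increases $\|Y\|_1$ by at most $R^j$, so Theorem~\ref{thm:batch} is applicable. For the analysis, we define $\delta_e$ by the same formula for all active members, whether selected or not. We follow three quantities, where the sums run over the members drawn and the steps made so far:
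\[
H:=\Phi(X)+\frac12\sum_e\mu_eu_e^2,\qquad
G:=\sum_{\text{steps}}\ \sum_{e\text{ active}}q_e\mu_e\delta_e^2,\qquad
Y^*:=\eta\sum_{\text{steps}}w .
\]
Replacing a batch changes none of them.

\begin{lemma}\label{lem:energy}
Conditioned on the past, one step increases $H+\frac14G+\ip{g_0}{Y^*}$ by at most $4\eta^4$ in expectation.
\end{lemma}
\begin{proof}
Let $\psi_e:=\lambda_e\ip{g_e}w$. Consider (A), and let $f:=\eta(\tilde v-v)$, so that $\E f=0$ and $\|f\|_\infty\le2\eta^2$. The vector $w$ is evaluated at the new point $X+\eta\tilde v$. Convexity and \eqref{eq:lip} therefore give
\[
\Phi(X+\eta\tilde v)-\Phi(X)\le-\eta\ip{\tilde v}w\le-\eta\ip vw-\ip f{w(X+\eta v)}+4\eta^4 .
\]
The second term on the right has mean zero. Since $\eta=q_e\lambda_e$, the first term equals
\[
-\eta\ip{g_0}w-\sum_{e\text{ active}}q_e\mu_eu_e\psi_e ,
\]
and $-\eta\ip{g_0}w$ cancels the change of $\ip{g_0}{Y^*}$.

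Now consider (C). The selected members of one batch contribute $\eta^2/(2hq_e)\le1/(2h)$ to $\sum\lambda_e^2\mu_e$. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{e\text{ selected}}\lambda_e\mu_e\delta_eg_e\Big\|_\infty^2\le\frac12\sum_{e\text{ selected}}\mu_e\delta_e^2 .
\]
By \eqref{eq:smooth}, part (C) thus increases $H$ by at most $\sum_{e\text{ selected}}\mu_e(-\delta_e\psi_e+u_e\delta_e+\frac34\delta_e^2)$, where $u_e$ is the old value. Each member is selected with probability $q_e$. Take the expectation over the selection, and add the remaining sum from (A) and the change of $\frac14G$. The result is
\[
\sum_{e\text{ active}}q_e\mu_e\big(-u_e\psi_e-\delta_e\psi_e+u_e\delta_e+\delta_e^2\big)
=\sum_{e\text{ active}}q_e\mu_e(u_e+\delta_e)(\delta_e-\psi_e)=0,
\]
because $\delta_e$ equals $\psi_e$ or $-u_e$.
\end{proof}

By Lemmas~\ref{lem:dual} and \ref{lem:energy}, a small violation keeps $H$ small. We will see that a small $H$ in turn keeps the violation small. To combine these facts, let $\tau$ be the first step after which $\viol(Y^*)>B^*$, and let $\tau:=T$ if there is none. In the next two lemmas, the run and all its rounds are cut off after step $\tau$. For a member $e$, let $\Delta_e^*$ be the increase of $Y^*$ during its round.

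\begin{lemma}\label{lem:events}
Let $z\ge\LP(I)$. There is a number $\nu=O(\sqrt L)$ such that the following statements hold together with probability at least $0.9$.
\begin{enumerate}
\item[(i)] $H\le100\Lambda$ after every step up to $\tau$.
\item[(ii)] $\sum_e\mu_e\max\{0,\ip{g_e}{\Delta_e^*}\}^2\le800\Lambda$, where the sum runs over the members of all batches.
\item[(iii)] After every step, $\|\eta\sum_{\mathrm{steps}}(\tilde v-v)\|_\infty\le\nu$, and $|\ip{g_e}{Y-Y^*}|\le\nu$ for all cuts $e$.
\item[(iv)] Every batch of level $j$ is $(R^j,R)$-representative for the distribution for which it was drawn.
\end{enumerate}
\end{lemma}
\begin{proof}
One step changes $\viol(Y^*)$ by at most $\eta\le1$. Lemma~\ref{lem:dual} thus yields $\ip{g_0}{Y^*}\ge-L(B^*+1)$ up to and including step $\tau$. By Lemma~\ref{lem:energy}, the value of
\[
H+\tfrac14G+\ip{g_0}{Y^*}+L(B^*+1)+4\eta^4(T-s)
\]
after step $s$, stopped at $\tau$, is a supermartingale. It is at least $H+\frac14G\ge0$ and starts at $\ln(C+1)+L(B^*+1)+4\le\Lambda$. The maximal inequality for non-negative supermartingales shows that (i) fails with probability at most $0.01$. Moreover, $\E[H+\frac14G]\le\Lambda$ at time $\tau$.

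For (ii), identify a member $e$ with its round and its position in the batch. With sums over the steps of this round up to $\tau$, we have
\[
\ip{g_e}{\Delta_e^*}=\sum q_e\psi_e\le\sum q_e\delta_e=u_e+m_e,\qquad
m_e:=\sum\big(q_e-[e\text{ is selected}]\big)\delta_e ,
\]
where $u_e$ is the value at time $\tau$. The terms of $m_e$ are martingale differences, so $\E m_e^2\le\E\sum q_e\delta_e^2$. The sum in (ii) therefore has an expectation of at most
\[
2\,\E\sum_e\mu_e(u_e^2+m_e^2)\le\E[4H+2G]\le8\Lambda .
\]
By Markov's inequality, (ii) fails with probability at most $0.01$.

Statement (iii) concerns at most $C+C^3$ martingales. Each has $T=\eta^{-4}$ increments of absolute value at most $6\eta^2$ by Lemma~\ref{lem:sys}. Since $\log T=O(L)$, Azuma's inequality and a union bound give (iii) with probability $0.99$. Finally, there are $O(R^h)=O(\eps^{-2})$ batches, so Theorem~\ref{thm:batch} gives (iv) with probability $0.99$.
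\end{proof}

The next lemma is the reason for the hierarchy. From one level to the next, the rounds become $R$ times longer, but the bound on their violation only grows by the factor $5L$.

\begin{lemma}\label{lem:boost}
Suppose that (ii)--(iv) hold. Then the increase $\Delta$ of $Y$ in any round of level $j$ satisfies $\viol(\Delta)\le B_j$. Moreover, $\tau=T$.
\end{lemma}
\begin{proof}
Consider a round of level $j<h$. Let $\Delta$ and $\Delta^*$ be the increases of $Y$ and $Y^*$, and let $p$ be the distribution for which its batch was drawn. By (ii), the average of $\max\{0,\ip{g_e}{\Delta^*}\}^2$ over the batch is at most $1600h\Lambda$. Hence less than a fraction $\frac1{2QR}$ of the batch satisfies $\ip{g_e}{\Delta^*}>\sqrt{3200h\Lambda QR}$. By (iii), we have $|\ip{g_e}{\Delta-\Delta^*}|\le2\nu$. Now (iv) gives
\begin{equation}\label{eq:most}
\Pr_{e\sim p}\big[\ip{g_e}\Delta>\theta\big]\le\frac1R\qquad\text{for }\theta:=\sqrt{3200h\Lambda QR}+2\nu+4 .
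\end{equation}
By \eqref{eq:B} and $Q=O(L^2)$, we have $\theta=O(\sqrt{c_0}\,R^2L^3(5L)^h)$, where the hidden constant does not depend on $c_0$. For large $c_0$, this means $\theta\le B_0/R$.

We use induction on $j$. A round of level $0$ has $\viol(\Delta)\le\|\Delta\|_1\le1\le B_0$. For a round of level $j+1$, let $Z$ be the increase of $Y$ since its start, and consider
\[
\Psi(Z):=\sum_{\text{all cuts }e}\exp\big(\ip{g_e}Z/B_j\big).
\]
Initially, $\Psi\le C^3$. A child round with increase $\Delta$ has its batch drawn for $p=p_{Z,B_j}$, and $\viol(\Delta)\le B_j$ by induction. Together with \eqref{eq:most}, this yields
\[
\frac{\Psi(Z+\Delta)}{\Psi(Z)}=\E_{e\sim p}\exp\big(\ip{g_e}\Delta/B_j\big)\le\exp(1/R)+\frac{\exp(1)}R\le\exp(4/R).
\]
There are at most $R$ children. At the end of the round, we thus have $\viol(Z)\le B_j(3\ln C+4)\le5LB_j=B_{j+1}$.

For $j=h$, we get $\viol(Y^*)\le\viol(Y)+\nu\le B_h+\nu\le B^*$ after step $\tau$. The stopping condition has therefore not occurred, and $\tau=T$.
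\end{proof}

\begin{theorem}\label{thm:plan}
Let the instance have $\Ot(1/\eps)$ different sizes, given with their multiplicities, and let $z\ge S(I)$. There is an algorithm with running time $\Ot(\eps^{-\gamma})$ that either fails or returns a plan $(z,x)$ with error $\eps$ and $\Ot(\eps^{-2\gamma/3})$ cuts. If $z\ge\LP(I)$, it fails with probability at most $0.1$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:pd}. Suppose that $z\ge\LP(I)$ and that (i)--(iv) hold, so that $\tau=T$. The updates $\delta_e$ that are carried out for a member add up to its final value $u_e^{\mathrm{end}}$. At the end, we thus have
\[
X=r^3g_0+\sum_e\xi_eg_e+\eta\sum_{\text{steps}}(\tilde v-v),\qquad
\xi_e:=\mu_e\Big(\lambda_eu_e^{\mathrm{end}}+\eta\sum u_e\Big)\ge0 ,
\]
where $\sum u_e$ adds the values used in (A) while $e$ is active. By (i), $X(t)\ge-\Phi(X)\ge-100\Lambda$. With (iii), we get for all $t$
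\[
g_0(t)+\sum_e\frac{\xi_e}{r^3}g_e(t)\ge-\eps_1,\qquad\eps_1:=\frac{100\Lambda+\nu}{r^3}=\Ot(R^{3-h})=\Ot(\eps).
\]
Set $x_e:=zC\xi_e/(r^3\rho(c))$ for $e=(a,b,c)$, and multiply the inequality by $zC/\rho(t)$. By \eqref{eq:g}, we obtain $\dfc(t)\le\eps_1zC/\rho(t)\le2\eps_1zC/t$. The plan has error $\Ot(\eps)$.

There are $R^{h-j}$ batches of level $j$, so the plan has $\Ot(R^{h+1})$ cuts. By Theorem~\ref{thm:batch}, drawing all batches takes time
\[
\sum_{j<h}R^{h-j}\cdot\Ot(R^{(j+1)\beta})=\Ot(R^{h\beta+1}).
\]

For the steps, we use binary trees over $[C]$ whose nodes are created on demand. One tree stores the sums of $\exp(-X(t))$ with lazy multipliers. In time $O(L)$, it can add a constant to $X$ on an interval, return the sum of $w(X)$ on an interval, or search for a prefix sum. Two trees store the positive and the negative jumps of $v$. They are initialized from $g_0$ in time $\Ot(1/\eps)$ and are updated when some $u_e$ changes or a member becomes inactive. For each level, one tree stores the values $\rho(t)Z(t)$ and is emptied when the parent round ends. The sums $\sum u_e$ are maintained with time stamps.

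Each weight placed in Lemma~\ref{lem:sys} now costs $\Ot(1)$. So does each selected member, if we evaluate all products $\ip{g_e}w$ before changing $X$ in (C). Part (B) places at most $r$ weights, and (C) selects $\Ot(\eta^2R^h+1)=\Ot(r)$ members. For (A), statement (i) and the Cauchy--Schwarz inequality give
\[
V(v)\le4+6\sum_{e\text{ active}}\mu_eu_e\le4+6\sqrt H=\Ot(R^{3/2}),
\]
so $\Ot(rR^{3/2})$ weights are placed. All steps together take time $\Ot(r^5R^{3/2})=\Ot(R^{5h/3+3/2})$.

Since $\beta\ge\frac53$, the total time is $\Ot(R^{h\beta+3/2})$, which is $\Ot(\eps^{-\gamma})$ by \eqref{eq:h}. The same inequality gives $R^{h+1}=O(\eps^{-2\gamma/3})$. Running the method with the accuracy $\eps/L^{O(1)}$ reduces the error to $\eps$ within the same bounds. The algorithm reports a failure if it exceeds the time bound or if the error of the plan is too large. The latter can be checked by sorting, because the deficit only changes at item sizes and at the numbers of the cuts.
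\end{proof}

\section{The Algorithm}
Algorithm~\ref{alg:main} combines the previous sections. It treats the case $\log_2C>\frac1\eps$ separately to keep a term $\log\log C$ out of the number of bins. In this case, we can afford any time polynomial in $\frac1\eps$ and use the following known result \cite{GKPV} (see also \cite[Section~1.2]{JK}). For $\eps^{-O(1)}$ different sizes, column generation finds a $(1+\eps)$-approximate LP solution with $\eps^{-O(1)}$ configurations in time $\eps^{-O(1)}$.

\begin{algorithm}[ht]
Construct $J$ with Lemma~\ref{lem:group}. If $S(J)\le1$, use one bin for $J$ and go to the last line\;
\eIf{$\log_2C\le1/\eps$}{
 Do a binary search over $z=(1+i\eps)S(J)$ for $0\le i\le\lceil2/\eps\rceil$. Accept $z$ if one of $O(L)$ runs of Theorem~\ref{thm:plan} with accuracy $\eps/L$ succeeds\;
 Keep the plan $(z,x)$ of the smallest accepted $z$\;}{
 Solve the LP for $J$ by column generation and convert the solution into a plan $(z,x)$\;}
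Round $z$ up, and round $x$ with Theorem~\ref{thm:round}\;
Pack $J$ with Lemma~\ref{lem:pack}\;
Extend the packing to $I$ with Lemma~\ref{lem:group}\;
\caption{The AFPTAS}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the number of bins. Let $\log_2C\le\frac1\eps$. The largest candidate for $z$ is at least $3S(J)\ge\LP(J)$. With high probability, every tested $z\ge\LP(J)$ is accepted. The search then returns a plan with error $\eps/L$ and $z\le(1+\eps)\LP(J)$.

In the other case, a configuration with sizes $t_1,\dots,t_k$ is replaced by the cuts
\[
(t_1+\dots+t_{i-1},\ t_i,\ t_1+\dots+t_i),\qquad i=2,\dots,k,
\]
each with the weight of the configuration. Their functions $\chi_e(t)$ add up to at least $\sum_i[t\le t_i]-1$. If $z\le(1+\eps)\LP(J)$ is the total weight of the configurations, we get a plan with error $0$.

In both cases, the plan has $M=\eps^{-O(1)}$ cuts. Rounding therefore increases the deficit by at most $\Gamma=O(\log\frac1\eps)$. Lemma~\ref{lem:pack}, applied with the error $\eps/L$, packs $J$ into $(1+O(\eps))\LP(J)+O(\log\frac1\eps)$ bins. By Lemma~\ref{lem:group}, the same bound with $\LP(I)$ holds for the packing of $I$. It remains to divide $\eps$ by a constant.

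Now consider the running time. Constructing $J$ and extending the packing take time $O(n\log\frac1\eps)$. In the first case, the search takes time $\Ot(\eps^{-\gamma})$, the rounding takes expected time $\Ot(M^{3/2})=\Ot(\eps^{-\gamma})$, and the packing takes time $O(n)+\Ot(M+\frac1\eps)$. In the second case, these parts take expected time $O(n)+\eps^{-O(1)}\le O(n)+\log^{O(1)}C$. If no plan is found, or if the rounding exceeds ten times its expected time bound, we return the Next Fit packing. The total probability of a bad outcome is below $\frac13$. Powers of $\log\frac1\eps$ are absorbed by starting with a slightly smaller $\gamma>\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:add}]
Use $\eps:=1/(2S(I))$. Then $\eps\LP(I)\le\frac32$ and $\frac1\eps\le2\,\OPT(I)\le2n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strip}]
We use a known type of reduction to Bin Packing (cf.\ \cite{HIYZ,Sv}). Let $A$ be the total area divided by $C$, so that $A\le\OPT\le2A+1$ \cite{CGJT}. Let $H:=\max\{1,\eps A/\log_2\frac1\eps\}$. Stack the rectangles by non-increasing width. For $i\ge0$, slab $i$ consists of the rectangles whose lower edge is at a height in $[iH,(i+1)H)$. It has height at most $H+1$, and its width is that of its widest rectangle.

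Let $I'$ be the Bin Packing instance of the at most $n$ slab widths. For $i\ge1$, slab $i$ is not wider than the stack at any height in $[(i-1)H,iH)$. The horizontal lines through an optimal strip packing give configurations of total weight $\OPT$ that cover every rectangle to the extent of its height. Dividing the weights by $H$ and adding one bin for slab $0$ shows that
\[
\LP(I')\le\OPT/H+1=O\big(\tfrac1\eps\log\tfrac1\eps\big).
\]
Corollary~\ref{cor:add}, with a slightly smaller $\gamma$, packs $I'$ into $\OPT/H+O(\log\frac1\eps)$ bins within the stated time. Every bin becomes a shelf of height $H+1$. The total height is
\[
\OPT+\OPT/H+O\big(H\log\tfrac1\eps\big)=(1+O(\eps))\OPT+O\big(\tfrac1\eps\log\tfrac1\eps\big),
\]
and we again divide $\eps$ by a constant.
\end{proof}

\section{Concluding Remarks}
The saving over column generation comes from the batches. Only $R$ of them are drawn at the finest level, and $R$ is an arbitrarily small power of $\frac1\eps$. Apart from drawing batches, the algorithm needs only about $\eps^{-5/3}$ operations once the items have been grouped.

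Several questions remain open. Our exponent $\beta$ is slightly larger than $\alpha$ for $\alpha<2$ because Lemma~\ref{lem:wit} has to return many independent pairs. Can this loss be avoided? We also prove no lower bound, and it is open whether $(\min,+)$-convolution reduces to Bin Packing with a logarithmic additive error. Finally, it would be interesting to remove the randomization and the dependence on $\log C$.

\end{document}
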